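\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[A short proof of accelerated mixing]{A short proof that Bernoulli maps accelerate mixing of a random walk on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer, Lu and Nolen proved that a random walk on the torus with steps of size $\epsilon$, interleaved with a piecewise affine expanding Bernoulli map, mixes in time $O(\abs{\ln\epsilon})$.
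We give a one page proof, which splits a slowly varying component off the noise and sums a geometric series.
It needs fewer hypotheses on both the map and the noise.
One further induction locates the mixing time for their maps up to an additive constant, which proves the sharp bound and the cutoff that they conjectured.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary explanation of why an expanding map speeds up the convergence of a random walk.
Let $\varphi$ be a map of the torus $\T^d=\R^d/\Z^d$ that preserves the Lebesgue measure $\pi$, and let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ random vectors in $\R^d$, independent of $X_0$.
For $\epsilon\in(0,1/2]$ set
\begin{equation}\label{e:X}
  X_{n+1}=\varphi(X_n)+\epsilon\zeta_{n+1}\pmod{\Z^d}\,.
\end{equation}
Given $\delta\in(0,1)$, the \emph{mixing time} $\tmix(\delta)$ is the first $n$ at which $\norm{\dist(X_n)-\pi}_\TV\le\delta$ for every law of $X_0$.
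Here $\norm{\mu-\nu}_\TV=\sup_S\abs{\mu(S)-\nu(S)}$, and we abbreviate $\tmix(1/2)$ to $\tmix$.

With Gaussian steps, the walk by itself takes time of order $\epsilon^{-2}$ to mix.
If $\varphi$ is $C^1$ and exponentially mixing, then $O(\abs{\ln\epsilon}^3)$ steps suffice (see \cite{FI19} and \cite[Corollary~1.4]{ILN24}).
Iyer, Lu and Nolen \cite[Theorem~1.1]{ILN24} reached the optimal order $\abs{\ln\epsilon}$ for maps that cut the unit cube into smaller cubes and stretch each one affinely over the whole torus.
Their noise is either Gaussian or a limit of mixtures of even product densities, and it must be invariant under the orthogonal part of each branch of $\varphi$.

We prove their theorem in the following more general form.
The branches of $\varphi$ may be any expanding affine maps onto the cube (Assumption~\ref{a:map}).
The noise may have any density that is locally bounded away from zero and has a first moment (Assumption~\ref{a:noise}).

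\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:map} and~\ref{a:noise}, there is a constant $C$ such that
\[
  \tmix\le C\abs{\ln\epsilon}\qquad\text{for all }\epsilon\in(0,1/2]\,.
\]
\end{theorem}

The same estimates identify the coefficient of $\abs{\ln\epsilon}$.
Let $r<1$ be the largest Lipschitz constant of an inverse branch of $\varphi$, and let $p_{\max}$ be the largest volume of the domain of a branch.
When the branches are similarities, as in \cite{ILN24}, we have $r=p_{\max}^{1/d}$.

\begin{theorem}\label{t:sharp}
Under Assumptions~\ref{a:map} and~\ref{a:noise}, there is a constant $C$ such that for all $\epsilon\in(0,1/2]$ and $\delta\in(0,1)$,
\begin{equation}\label{e:upper}
  \tmix(\delta)\le\frac{\ln\epsilon}{\ln r}+C\bigl(1+\abs{\ln\delta}\bigr)\,.
\end{equation}
If the branches of $\varphi$ are similarities, then also
\begin{equation}\label{e:lower}
  \tmix(\delta)\ge\frac{\ln\epsilon}{\ln r}-C\bigl(1+\abs{\ln(1-\delta)}\bigr)\,.
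\end{equation}
\end{theorem}

Thus in the setting of \cite[Theorem~1.1]{ILN24} the process has a total variation \emph{cutoff} at time $d\ln\epsilon/\ln p_{\max}$, with a window of bounded width.
The lower bound~\eqref{e:lower} is due to Iyer, Lu and Nolen \cite[Theorem~1.2]{ILN24}.
They conjectured~\eqref{e:upper} with an error of order $\ln\abs{\ln\epsilon}$, and left cutoff open.
They also asked about partitions into rectangular boxes.
Theorem~\ref{t:main} covers these whenever every side of every box is shorter than~$1$.
\medskip

The proof rests on two observations.
First, if a function varies on the scale $L\epsilon$, then the noise changes it by $O(1/L)$ in $L^1$.
Each application of $\varphi$ lengthens this scale by a factor of at least $1/r$, so the \emph{total} effect of the noise, over all times, is still $O(1/L)$.
For large $L$ the process therefore mixes this function almost as well as $\varphi$ does.
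Second, however large $L$ is, the law of $\epsilon\zeta_1$ dominates a multiple of a smooth density of width $L\epsilon$, and the multiple does not depend on $\epsilon$.
So a single step makes a fixed fraction of any initial datum slowly varying.

The only earlier proof of the theorem of Iyer, Lu and Nolen that we know is their own, whose method is developed further in \cite{IN24}.
It bounds the density of $X_n$ from below at every point.
This requires a family of bump functions on cylinder sets that satisfy a pointwise eigenfunction inequality for the noise, and these are built separately for the two classes of kernels \cite[Lemmas~3.1--3.6]{ILN24}.
Our argument stays in $L^1$.
It uses no cylinder sets, no eigenfunction inequality and no symmetry, and it treats all kernels at once.

The ingredients have precedents, and the closest is in \cite{ILN24} itself.
Lemmas~4.1 and~6.1 there give a version of the first observation, proved by piecewise constant approximation and used for the lower bound and the dissipation time.
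The remark after Lemma~6.1 notes that the mixing time could be bounded this way if the \emph{whole} kernel had a small enough gradient, and doubts that such a kernel exists.
Our contribution is to see that a small fraction of the kernel is enough.
Extracting a regular component from a law is a classical device of Doeblin and Nummelin \cite{Num78}; see \cite[Section~2.1]{BCP18} for the smooth version.
The gradient estimate~\eqref{e:grad} below is the simplest case of the inequality of Lasota and Yorke \cite{LY73}.
Work on stochastic stability, such as \cite{BY93,BK98}, proves inequalities of that type for the noisy evolution, which is delicate when the expansion factor is at most~$2$.
We need one only for the noiseless evolution.

Like \cite[Theorem~1.1]{ILN24}, our results do not cover compactly supported noise, or maps with a contracting direction such as the baker's map.
We do not revisit the dissipation time bounds of that paper.

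\subsection*{Plan of this paper}
Section~\ref{s:notation} states our assumptions and checks that those of \cite{ILN24} imply them.
Section~\ref{s:main} contains the entire proof of Theorem~\ref{t:main}.
Section~\ref{s:sharp} proves Theorem~\ref{t:sharp}.
No result from the references is used in the proofs.

\section{Notation and Preliminaries}\label{s:notation}

\subsection{The map and the noise.}
Let $Q=[0,1]^d$, which we identify with $\T^d$ up to a null set.

\begin{assumption}\label{a:map}
The map $\varphi$ is Borel, and there are invertible affine maps $\psi_1,\dots,\psi_M$ of $\R^d$ with the following properties.
\begin{enumerate}
  \item The sets $E_i=\psi_i(Q)$ have disjoint interiors, and their union is $Q$.
  \item We have $\varphi(\psi_i(x))=x$ for every $i$ and every $x\in(0,1)^d$.
  \item The largest Euclidean Lipschitz constant $r$ of the maps $\psi_i$ is less than $1$.
\end{enumerate}
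\end{assumption}

We write $p_i=\pi(E_i)=\abs{\det D\psi_i}$, so that $\sum_ip_i=1$.

\begin{assumption}\label{a:noise}
We have $\E\abs{\zeta_1}<\infty$, and $\zeta_1$ has a density $\check K$ whose infimum over each ball in $\R^d$ is positive.
\end{assumption}

The hypotheses of \cite[Theorem~1.1]{ILN24} imply both assumptions.
The inverse branches there are similarities of ratio $p_i^{1/d}<1$, which gives Assumption~\ref{a:map}.
Their first class of kernels consists of non-degenerate Gaussians, which satisfy Assumption~\ref{a:noise}.
In their second class, the local lower bound is assumed, and $\check K$ is an $L^1$ limit of probability densities
\[
  \check K_n(x)=\sum_ib_{n,i}\prod_{j=1}^d\check k_{n,i}(x_j)\,,\qquad
  b_{n,i}\ge0\,,\quad\int_\R\check k_{n,i}=1\,,\quad\int_\R\abs t\,\check k_{n,i}(t)\,dt\le A_0\,.
\]
Integrating shows $\sum_ib_{n,i}=1$, and hence $\int\abs{x_j}\check K_n\le A_0$ for each $j$.
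Fatou's lemma along an almost everywhere convergent subsequence gives $\E\abs{\zeta_1}\le dA_0$.

\subsection{Evolution of densities.}
For a probability density $\check F$ on $\R^d$, let
\[
  F_\epsilon(x)=\sum_{m\in\Z^d}\frac1{\epsilon^d}\check F\Bigl(\frac{x+m}\epsilon\Bigr)
\]
be its rescaled periodization, a probability density on $\T^d$.
If $X_n$ has density $f$, then $\varphi(X_n)$ and $X_{n+1}$ have densities
\[
  U_*f=\sum_{i=1}^Mp_i\,f\circ\psi_i\qquad\text{and}\qquad T_*f=K_\epsilon*U_*f\,,
\]
respectively.
All convolutions are on $\T^d$, and $\norm{\cdot}$ denotes the norm of $L^1(\T^d)=L^1(Q)$.
The operator $U_*$ preserves integrals, fixes constants and does not increase $\norm{\cdot}$.
The same is true of convolution with a probability density, and hence of $T_*$.

Define
\[
  a_n=\sup\Bigl\{\norm{T_*^nf}\;:\;\int f\,d\pi=0\,,\ \norm f\le1\Bigr\}\,,
\]
and note that $a_n\le1$ and $a_{m+n}\le a_ma_n$.
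Whatever the law of $X_0$, the variable $X_1$ has a density $f_1$, and $\norm{f_1-1}\le2$.
Therefore
\begin{equation}\label{e:TV}
  \norm{\dist(X_{n+1})-\pi}_\TV=\tfrac12\norm{T_*^n(f_1-1)}\le a_n\,.
\end{equation}
Finally, we fix
\[
  A=\sqrt d+2\E\abs{\zeta_1}\,,\qquad N=\Bigl\lceil\frac{\ln\epsilon}{\ln r}\Bigr\rceil\,,
  \qquad\text{so that}\quad r^N\le\epsilon<r^{N-1}\,.
\]

\section{The Logarithmic Bound on the Mixing Time.}\label{s:main}

\subsection{Proof of Theorem~\ref{t:main}.}
We need three calculus inequalities for functions $g\in C^1(Q)$.
Such functions need not be periodic.
The symbol $\nabla g$ means the classical gradient in $Q$, so jumps between opposite faces do not contribute to $\norm{\nabla g}$.

\begin{lemma}\label{l:calc}
If $g\in C^1(Q)$, then $U_*g\in C^1(Q)$ and
\begin{align}
  \norm{\nabla U_*g}&\le r\norm{\nabla g}\,,\label{e:grad}\\
  \norm{K_\epsilon*g-g}&\le A\epsilon\norm{\nabla g}\,,\label{e:conv}\\
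  \norm[\big]{g-\textstyle\int g\,d\pi}&\le A\norm{\nabla g}\,.\label{e:poincare}
\end{align}
\end{lemma}

We first deduce the theorem, and verify the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: Slowly varying functions are mixed by time $N$.}
Let $g\in C^1(Q)$, and put $e_k=K_\epsilon*U_*^kg-U_*^kg$.
Since $e_k=T_*U_*^{k-1}g-U_*^kg$, telescoping and the bounds \eqref{e:grad}--\eqref{e:conv} give
\begin{equation}\label{e:telescope}
  T_*^ng=U_*^ng+\sum_{k=1}^nT_*^{n-k}e_k\,,\qquad\norm{e_k}\le A\epsilon r^k\norm{\nabla g}\,.
\end{equation}
If $g$ has mean zero, then \eqref{e:grad} and \eqref{e:poincare} also give
\begin{equation}\label{e:Un}
  \norm{U_*^ng}\le Ar^n\norm{\nabla g}\le A\epsilon r^{n-N}\norm{\nabla g}\,.
\end{equation}
Taking $n=N$, we obtain for such $g$
\begin{equation}\label{e:smooth}
  \norm{T_*^Ng}\le A\epsilon\norm{\nabla g}\sum_{k=0}^Nr^k\le\frac{A\epsilon}{1-r}\norm{\nabla g}\,.
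\end{equation}

\emph{Step 2: Splitting the noise.}
Let $\eta=(1-r)/(2A)$, and choose a probability density $\check G\in C_c^\infty(\R^d)$ with $\int_{\R^d}\abs{\nabla\check G}\le\eta$.
A wide enough dilate of any smooth, compactly supported density will do.
By Assumption~\ref{a:noise} there is $c\in(0,1)$ with $\check K\ge c\check G$.
Thus $\check K=c\check G+(1-c)\check R$ for a probability density $\check R$.
None of these choices involves $\epsilon$.

Now let $f$ have mean zero and $\norm f\le1$, and put $g=G_\epsilon*U_*f$ and $h=R_\epsilon*U_*f$.
Both have mean zero, and $g$ is smooth.
Since $\norm{\nabla G_\epsilon}\le\eta/\epsilon$, we have
\begin{equation}\label{e:split}
  T_*f=cg+(1-c)h\,,\qquad\norm{\nabla g}\le\frac\eta\epsilon\,,\qquad\norm h\le1\,.
\end{equation}
By~\eqref{e:smooth} and the choice of $\eta$ we have $\norm{T_*^Ng}\le1/2$, and so
\[
  \norm{T_*^{N+1}f}\le\frac c2+(1-c)=1-\frac c2\,.
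\]
Hence $a_{m(N+1)}\le(1-c/2)^m$, which is less than $1/2$ for $m=\lceil2/c\rceil$.
By~\eqref{e:TV},
\[
  \tmix\le1+\lceil2/c\rceil(N+1)\le C\abs{\ln\epsilon}\,.\qedhere
\]
\end{proof}

\subsection{The calculus inequalities (Lemma~\ref{l:calc}).}

\begin{proof}[Proof of Lemma~\ref{l:calc}]
Each $g\circ\psi_i$ belongs to $C^1(Q)$.
The chain rule and a change of variables give~\eqref{e:grad}:
\[
  \norm{\nabla U_*g}\le r\sum_ip_i\int_Q\abs{\nabla g}\circ\psi_i=r\sum_i\int_{E_i}\abs{\nabla g}=r\norm{\nabla g}\,.
\]

For the other two bounds we show that, with translations taken modulo $\Z^d$,
\begin{equation}\label{e:shift}
  \norm{g(\cdot-y)-g}\le2\abs y\,\norm{\nabla g}\qquad\text{for all }y\in\R^d\,.
\end{equation}
Suppose $d=1$.
The left side is even and periodic in $y$, so we may assume $0\le y<1$.
For $x\in(y,1)$ the integrand is at most $\int_{x-y}^x\abs{g'}$.
For $x\in(0,y)$ it is $\abs{g(x-y+1)-g(x)}\le\norm{g'}$.
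Each of the two intervals thus contributes at most $y\norm{g'}$.
For general $d$, translate one coordinate at a time and use Fubini's theorem.
This bounds the left side of~\eqref{e:shift} by $2\sum_j\abs{y_j}\norm{\partial_jg}\le2\abs y\,\norm{\nabla g}$.

Averaging~\eqref{e:shift} over $y=\epsilon\zeta_1$ gives~\eqref{e:conv}.
Averaging it over $y$ uniform in $[-\frac12,\frac12]^d$ gives~\eqref{e:poincare}.
\end{proof}

\section{Sharp Bounds on the Mixing Time.}\label{s:sharp}

\subsection{The upper bound in Theorem~\ref{t:sharp}.}
Above we used only that $T_*$ does not increase the norms of $h$ and $e_k$.
These functions have mean zero, so they are themselves being mixed.
Taking this into account gives the sharp coefficient.

\begin{proof}[Proof of~\eqref{e:upper}]
Carry out the splitting~\eqref{e:split} with $\eta=(1-\sqrt r)/(2A)$, and let $c$ be the corresponding constant.
Apply $T_*^n$ to~\eqref{e:split}, use \eqref{e:telescope} and~\eqref{e:Un}, and take the supremum over $f$.
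This yields
\begin{equation}\label{e:recursion}
  a_{n+1}\le(1-c)a_n+cA\eta\Bigl(r^{n-N}+\sum_{k=1}^nr^ka_{n-k}\Bigr)\,.
\end{equation}
Let $\theta=\max\{\sqrt r,\,1-c/2\}$, which is less than $1$ and independent of $\epsilon$.
We claim that $a_n\le\theta^{n-N}$ for all $n\ge0$.
For $n\le N$ this holds because $a_n\le1$.
Suppose it holds at all indices up to some $n\ge N$.
Since $r\le\theta$ and $r/\theta\le\sqrt r$, inequality~\eqref{e:recursion} gives
\[
  a_{n+1}\le\Bigl(1-c+cA\eta\sum_{k=0}^\infty r^{k/2}\Bigr)\theta^{n-N}
  =\Bigl(1-\frac c2\Bigr)\theta^{n-N}\le\theta^{n+1-N}\,.
\]
This proves the claim.
By~\eqref{e:TV} we conclude $\tmix(\delta)\le N+1+\lceil\ln\delta/\ln\theta\rceil$, which implies~\eqref{e:upper}.
\end{proof}

\subsection{The lower bound in Theorem~\ref{t:sharp}.}
As in \cite[Section~4]{ILN24}, we start the process where the expansion is slowest.
A smooth initial density lets us reuse~\eqref{e:telescope}.

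\begin{proof}[Proof of~\eqref{e:lower}]
Choose $i$ so that the similarity $\psi_i$ has ratio $r$, and fix a probability density $g_0\in C_c^\infty((0,1)^d)$, extended by zero to $\R^d$.
For $m\ge1$ the density $g_m=r^{-dm}g_0\circ\psi_i^{-m}$ is supported in the interior of $Q_m=\psi_i^m(Q)\subseteq E_i$, and
\[
  U_*g_m=g_{m-1}\,,\qquad\norm{\nabla g_m}=r^{-m}\norm{\nabla g_0}\,.
\]
Put $B=A\norm{\nabla g_0}/(1-r)$, and let $j$ be the least positive integer with $(B+1)r^j<1-\delta$.
Then $j\le C(1+\abs{\ln(1-\delta)})$, so it suffices to show $\tmix(\delta)\ge n$, where $n=N-2j$.
We may assume $n\ge1$.

Let $X_0$ have density $g_{N-j}$.
By~\eqref{e:telescope} and $\epsilon<r^{N-1}$,
\[
  \norm{T_*^ng_{N-j}-g_j}\le\frac{A\epsilon r}{1-r}\,r^{j-N}\norm{\nabla g_0}\le Br^j\,.
\]
Since $g_j$ is supported in $Q_j$ and $\pi(Q_j)=r^{dj}\le r^j$, it follows that
\[
  \norm{\dist(X_n)-\pi}_\TV\ge\mathbf P(X_n\in Q_j)-\pi(Q_j)\ge1-(B+1)r^j>\delta\,.
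\]
The distance to $\pi$ is non-increasing in time, so $\tmix(\delta)>n$.
\end{proof}

\end{document}
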